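# A short proof of global bifurcation for corotating vortex pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** García and Haziot proved that the Hmidi–Mateu curve of corotating vortex patches extends to a global curve, along which either the angular fluid velocity degenerates or the two patches collide. We give a short proof of a stronger statement: the angular velocity always degenerates, and the conformal radius of the patches stays bounded away from zero after the initial arc. We write the problem as one equation of the form "identity plus compact", which is regular at the point vortices. A return to small patches is excluded by a Rellich identity and the Ahlfors–Beurling inequality. The proof also covers counter-rotating pairs.

## 1. Introduction

### The problem

Fix $l>0$. Two patches $D_1$ and $D_2=-D_1$ with disjoint closures and vorticity $1/(\pi\varepsilon^2)$ rotate rigidly with angular velocity $\Omega$ if there is $\Psi\in C^1(\mathbb C)$ with

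$$
\Delta\Psi=\frac{\chi_{D_1}+\chi_{D_2}}{\pi\varepsilon^2}-2\Omega,\qquad
\nabla\big(\Psi+\tfrac12\Omega|z|^2\big)\to0\ \text{ at }\infty,\qquad
\Psi\ \text{constant on each }\partial D_j. \tag{1}
$$

We use the normalization of [HM, GH]. Thus $D_1=l+\varepsilon D$ with $\varepsilon>0$, where $D\ni0$ is a Jordan domain whose exterior is the image of $\{|w|>1\}$ under a conformal map

$$
\phi(w)=w+\varepsilon f(w)=w+\sum_{n\ge1}a_nw^{-n},\qquad a_n\in\mathbb R. \tag{2}
$$

The minimal rescaled angular fluid velocity on the boundary is

$$
m=\min_{z\in\partial D_1}\ \varepsilon\nabla\Psi(z)\cdot\frac{z-l}{|z-l|}.
$$

Call a solution *admissible* if $m>0$, $\phi\in C^{1,1/4}(\mathbb T)$, and $\operatorname{Re}(w\phi'/\phi)>0$ on the unit circle $\mathbb T$. The last condition makes $\partial D_1$ a polar graph about $l$.

### Previous results

Hmidi and Mateu [HM] constructed a local curve of solutions issuing from two point vortices. Hassainia, Masmoudi and Wheeler [HMW] obtained global curves of single rotating patches. Building on both, García and Haziot [GH, Theorem 1.1] extended the local curve of pairs to a continuous, locally analytic curve of solutions bounded by analytic polar graphs, along which

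$$
\min\{m,\ \operatorname{dist}(D_1,D_2)\}\to0. \tag{3}
$$

They also bound $\varepsilon$ from below away from the local curve. The precise form of that statement assumes uniform nondegeneracy bounds with a constant $\delta$, and gives $\varepsilon\ge\varepsilon_1(\delta)$. They prove (3) for counter-rotating pairs as well. I know of no other proof of their theorem.

Uniqueness theorems for concentrated vortices are known in related settings; see [CQZZ], and [QZ] with its references.

### The result

**Theorem 1.** *There are $\varepsilon_0>0$ and a curve $s\mapsto(f(s),\Omega(s),\varepsilon(s))$, $s\ge0$, consisting for $s>0$ of admissible solutions of (1), with the following properties.*

1. *It starts at $(0,\,1/(4\pi l^2),\,0)$. As $s\to0$, the vorticity converges to unit point vortices at $\pm l$.*
2. *$m(s)\to0$ as $s\to\infty$.*
3. *$\varepsilon(s)=s$ for $s\le\varepsilon_0$, and $\varepsilon(s)>\varepsilon_0$ for all $s>\varepsilon_0$. Every admissible solution with $\varepsilon\le\varepsilon_0$ lies on the curve.*
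4. *For $s>0$, the boundaries $\partial D_j$ are real-analytic polar graphs.*
5. *For every $k$, the curve is continuous in $C^k(\mathbb T)\times\mathbb R^2$ and has a real-analytic reparametrization near each $s$.*

This contains the main theorem of [GH] in both its informal and its precise form. Part 2 removes the collision alternative from (3), and part 3 needs no nondegeneracy hypothesis. We do not claim that the patches touch or form corners in the limit.

### What is simpler

| Step | In [GH] | Here |
|---|---|---|
| The point $\varepsilon=0$ | Two formulations and a modified continuation theorem | One equation, regular at $\varepsilon=0$ |
| Analyticity of the operator and Fredholm property | Analyticity theorem for the Cauchy integral; Riemann–Hilbert theory | Banach algebra operations; identity plus compact |
| Bounds on $\Omega$ | Two rigidity arguments using the torsion function, after [GPSY] | Two uses of the divergence theorem |
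| Small $\varepsilon$ | Convergence of domains, $L^2$ estimates for singular integrals, Schauder estimates | One integral identity and comparison with a disc |
| Regularity | Riemann–Hilbert bootstrap; Kinderlehrer–Nirenberg–Spruck theorem | The implicit function theorem |

The conformal parametrization goes back to Burbea [B]. Taking an angle as the unknown imitates Nekrasov's equation for water waves. The $L^q$ bound and bootstrap in Proposition 6 follow an idea used in [HMW, GH]. Section 6 is a version of Angenent's parameter trick [A]. At $\varepsilon=0$, Section 5 reproves a starlike case of Fraenkel's theorem [F] that a stationary patch is a disc.

### Quoted results

Besides the analytic implicit function theorem, we use three standard results. None concerns vortex patches.

* **Privalov's theorem** [Z, Ch. III]: harmonic conjugation is bounded on $C^\alpha(\mathbb T)$ for $0<\alpha<1$.
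* **The area theorem and its corollary** [P, Ch. 1]: for a conformal map (2), $|D|\le\pi$ and $\overline D\subset\{|z|\le2\}$.
* **The Dancer–Buffoni–Toland theorem**, on which [GH] also rests. We use it in the following form.

**Theorem A.** *Let $\mathcal X,\mathcal Y$ be real Banach spaces, $\mathcal O\subset\mathcal X\times\mathbb R$ open, $F:\mathcal O\to\mathcal Y$ real-analytic, and $Z=F^{-1}(0)$. Suppose that $0\in Z$, that $F_x(0)$ is invertible, and that $F_x$ is Fredholm of index zero on $Z$. Suppose also that $\mathcal O$ is the union of a sequence of closed bounded sets $\mathcal B_j$, with each $Z\cap\mathcal B_j$ compact.*

*Then there is a continuous path $p=(x,\varepsilon):[0,\infty)\to Z$ with $p(0)=0$ and $\varepsilon(s)=s$ for small $s$. It has an analytic reparametrization near each $s$, and:*

*(a) either $p$ is periodic, or for each $j$ we have $p(s)\notin\mathcal B_j$ for all large $s$;*

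*(b) if $s_1<s_2$ and $p(s_1)=p(s_2)$ is a point where $\varepsilon\neq0$ and $F_x$ is invertible, then $s_2-s_1$ is a period of $p$.*

This is [BT, Theorem 9.1.1], with the compactness hypothesis and (a) in the form of [CSV, Theorem 6]. Those statements start from a simple bifurcation point. To obtain the form above, apply them at $\lambda=0$ to the map $(F(x,\varepsilon),\,\varepsilon(\varepsilon-\lambda))$, with unknown $(x,\varepsilon)$ and parameter $\lambda$. The bifurcating curve stays in $\{\lambda=\varepsilon\}$ by analyticity.

**Conventions.** By scaling we take $l=1$. We write $w=e^{i\theta}$ on $\mathbb T$ and $\langle\cdot\rangle$ for the mean over $\mathbb T$. The letter $M$ denotes absolute constants. "Analytic" means real-analytic.

## 2. The Cauchy transform of a set

For a bounded measurable set $E\subset\mathbb C$, put

$$
C_E(z)=\frac1\pi\int_E\frac{dA(\zeta)}{z-\zeta}.
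$$

Part (a) of the next lemma is the Ahlfors–Beurling inequality [AB]. Its usual proof also gives (b).

**Lemma 2.** *Let $|E|=\pi r^2>0$.*

*(a) $|C_E|\le r$ on $\mathbb C$.*

*(b) If $|C_E(z_*)|\ge(1-\eta)r$ with $0\le\eta\le1$, then there is a disc $B$ of radius $r$ with $z_*\in\partial B$ and $|C_E-C_B|\le M\eta^{1/4}r$ on $\mathbb C$.*

*(c) $|C_E(z)-C_E(z')|\le Mr^{1/2}|z-z'|^{1/2}$.*

*Proof.* Given a point $z_*$, translate, scale and rotate so that $z_*=0$, $r=1$ and $\pi|C_E(0)|=\int_E\operatorname{Re}(1/\zeta)\,dA$. Let $k=\operatorname{Re}(1/\zeta)-\frac12$. Then $B=\{k>0\}$ is the disc $|\zeta-1|<1$, and $\int_B\operatorname{Re}(1/\zeta)\,dA=\pi$. Since $|E|=|B|$,

$$
\pi-\pi|C_E(0)|=\int_Bk-\int_Ek=\int_{E\triangle B}|k|\ \ge0 .
$$

This proves (a).

For $0<t\le\frac14$, the set $\{|k|\le t\}$ lies between nested discs of radii $1/(1\pm2t)$, so its area is at most $Mt$. Under the hypothesis of (b), it follows that $|E\triangle B|\le Mt+\pi\eta/t$. Optimizing in $t$ gives $|E\triangle B|\le M\sqrt\eta$. Now apply (a) to $E\setminus B$ and $B\setminus E$.

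For (c), use Hölder's inequality with exponents $4$ and $4/3$, together with the scaling identity

$$
\int_{\mathbb C}\big(|z-\zeta|\,|z'-\zeta|\big)^{-4/3}\,dA(\zeta)=M|z-z'|^{-2/3}.\qquad\blacksquare
$$

## 3. The equation

### The velocity on a curve

Let $\mathcal P$ be the open set of $(\phi,\mu,\varepsilon)\in C^{1,1/4}(\mathbb T,\mathbb C)\times\mathbb R^2$ such that $\phi$ is a positively oriented embedding and $\operatorname{Re}(1+\varepsilon\phi)>0$. Let $D$ be the domain bounded by $\phi(\mathbb T)$, and set

$$
u(z)=\frac1\pi\int_D\log\big|(z-\zeta)(2+\varepsilon z+\varepsilon\zeta)\big|\,dA(\zeta)-\mu\Big(\operatorname{Re}z+\frac\varepsilon2|z|^2\Big).
$$

If $\varepsilon>0$ and $\mu=2\pi\varepsilon\Omega$, then $u(z)=2\pi\Psi(1+\varepsilon z)+\text{const}$, where $\Psi$ is determined up to a constant by the first two conditions in (1). Since $\Psi$ is even, (1) says exactly that $u$ is constant on $\partial D$.

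Put

$$
V=2\partial_zu=C_D+C_{D'}-\mu(1+\varepsilon\bar z),\qquad W=\phi\,(V\circ\phi). \tag{4}
$$

Here $D'=-2/\varepsilon-D$, and the term $C_{D'}$ is absent when $\varepsilon=0$. The radial derivative of $u$ on $\partial D$ is $\operatorname{Re}W/|\phi|$. So we may define, for every $\varepsilon$,

$$
m=\frac1{2\pi}\min_{\mathbb T}\frac{\operatorname{Re}W}{|\phi|}
$$

on the set $\mathcal P_+\subset\mathcal P$ where $\operatorname{Re}W>0$.

**Lemma 3.** *The map $W:\mathcal P\to C^{1/4}(\mathbb T)$ is analytic, so $\mathcal P_+$ is open. The map $K=\arg W:\mathcal P_+\to C^{1/4}(\mathbb T)$ is analytic, takes values in $C^{1/2}$, and has compact derivative.*

*Proof.* The divided difference

$$
Q(w,\xi)=\frac{\phi(w)-\phi(\xi)}{w-\xi}
$$

defines a bounded linear map $\phi\mapsto Q$ from $C^{1,1/4}(\mathbb T)$ to $C^{1/4}(\mathbb T^2)$. Indeed, near the diagonal $Q$ is a smooth multiple of the average of $\partial_\theta\phi$ over the arc from $\xi$ to $w$. For an embedding, $Q$ has no zeros.

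Green's formula gives

$$
C_D(z)=\frac1{2\pi i}\oint_{\partial D}\frac{\bar\zeta-\bar z}{z-\zeta}\,d\zeta,\qquad
C_{D'}(z)=\frac1{2\pi i}\oint_{\partial D}\frac{\varepsilon\bar\zeta\,d\zeta}{2+\varepsilon z+\varepsilon\zeta}\qquad(z\in\overline D).
$$

Hence, with means taken in $\xi$,

$$
V(\phi(w))=\bar w\Big\langle\frac{\overline Q}{Q}\,\phi'(\xi)\Big\rangle
+\varepsilon\Big\langle\frac{\xi\phi'(\xi)\overline{\phi(\xi)}}{2+\varepsilon\phi(w)+\varepsilon\phi(\xi)}\Big\rangle
-\mu\big(1+\varepsilon\overline{\phi(w)}\big). \tag{5}
$$

This involves only bounded real-linear maps, products, and inverses in the Banach algebra $C^{1/4}(\mathbb T^2)$. So $W$ is analytic, and so is $K=\operatorname{Im}\log W$.

By (4) and Lemma 2(a),(c), $W$ is locally bounded as a map into $C^{1/2}$. The same then holds for $K$. Thus $K$ maps a neighbourhood of each point $p$ into a compact subset of $C^{1/4}$. On the unit ball, $K'(p)$ is the uniform limit as $t\to0$ of the compact maps $v\mapsto(K(p+tv)-K(p))/t$. It is therefore compact. ∎

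### The angle as unknown

For real $\gamma\in C^{1/4}(\mathbb T)$, let $h$ be the holomorphic function on $|w|>1$ with $h(\infty)=0$ and $\operatorname{Im}h=\gamma-\langle\gamma\rangle$ on $\mathbb T$. Define

$$
\phi_\gamma(w)=w\exp\int_\infty^w\big(e^{h(\xi)}-1\big)\frac{d\xi}\xi,\qquad\text{so that}\qquad\frac{w\phi_\gamma'}{\phi_\gamma}=e^h .
$$

By Privalov's theorem, $\gamma\mapsto\phi_\gamma$ is analytic from $C^{1/4}$ to $C^{1,1/4}$.

Let $Y$ be the space of odd real functions of $\theta$ in $C^{1/4}(\mathbb T)$. Let $X\subset Y$ consist of those orthogonal to $\sin\theta$. If $\gamma=\sum_{n\ge2}b_n\sin n\theta\in X$, then $h=-\sum_{n\ge2}b_nw^{-n}$, so $\phi_\gamma$ has an expansion as in (2).

Suppose also that $|\gamma|<\pi/2$. Then $\partial_\theta\arg\phi_\gamma=\operatorname{Re}e^h$ is positive and has mean $1$. So $\phi_\gamma$ embeds $\mathbb T$ as a polar graph, and it is conformal on $|w|>1$ by the argument principle. Conversely, the map $\phi$ of any admissible solution equals $\phi_\gamma$ with $\gamma=\arg(w\phi'/\phi)\in X$.

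Our equation is

$$
F(\gamma,\mu,\varepsilon):=\gamma+K(\phi_\gamma,\mu,\varepsilon)=0, \tag{6}
$$

posed on the open set

$$
\mathcal O=\big\{(\gamma,\mu,\varepsilon)\in X\times\mathbb R^2:\ |\gamma|<\pi/2,\ (\phi_\gamma,\mu,\varepsilon)\in\mathcal P_+\big\}.
$$

Symmetry in the real axis gives $W(\bar w)=\overline{W(w)}$, so $F$ maps into $Y$. The same symmetry shows that $D_2$ is the mirror image of $D_1$ in the imaginary axis. For $\varepsilon>0$, the condition $\operatorname{Re}(1+\varepsilon\phi)>0$ therefore says exactly that their closures are disjoint.

We have $\partial_\theta(u\circ\phi)=-\operatorname{Im}(We^h)$, and $F=\arg(We^h)\in(-\pi,\pi)$. So $u$ is constant on $\partial D$ if and only if $F=0$. Hence *the points of $Z=F^{-1}(0)$ with $\varepsilon>0$ are exactly the admissible solutions.*

Write $x=(\gamma,\mu)$.

**Lemma 4.** *The map $F$ is analytic, and $F_x$ is Fredholm of index zero. Moreover $F(0)=0$ and $F_x(0)$ is invertible. Near $0$, the set $Z$ is an analytic graph over $\varepsilon$, with*

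$$
\gamma=O(\varepsilon^2),\qquad\mu=\varepsilon/2+O(\varepsilon^2). \tag{7}
$$

*Proof.* By Lemma 3, $F$ is analytic and $F_x$ is a compact perturbation of the isomorphism $(\dot\gamma,\dot\mu)\mapsto\dot\gamma-\dot\mu\sin\theta$ from $X\times\mathbb R$ to $Y$.

At the origin, $\phi=w$ and $Q=W=1$, so $F(0)=0$. A variation $\dot\gamma=\sum_{n\ge2}b_n\sin n\theta$ gives $\dot\phi/w=\sum_{n\ge2}b_nw^{-n}/n$. The first mean in (5) has variation $\langle\overline{\dot Q}-\dot Q+\dot\phi'\rangle$. This is zero, because $\dot Q(w,\cdot)$ and $\dot\phi'$ are bounded and holomorphic in $|\xi|>1$ and vanish at infinity. Hence $\dot W=\dot\phi/w+(\dot\varepsilon/2-\dot\mu)w$, and

$$
F'(0)(\dot\gamma,\dot\mu,\dot\varepsilon)=\Big(\frac{\dot\varepsilon}2-\dot\mu\Big)\sin\theta+\sum_{n\ge2}\Big(1-\frac1n\Big)b_n\sin n\theta. \tag{8}
$$

So $F_x(0)$ is injective, and therefore invertible. The implicit function theorem and (8) give the rest. ∎

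## 4. Compactness

The substitution $(\gamma(\theta),\mu,\varepsilon)\mapsto(\gamma(\theta+\pi),-\mu,-\varepsilon)$ replaces $D$ by $-D$ and $u(z)$ by $u(-z)$. It preserves $Z$ and $m$, so it suffices to consider $\varepsilon\ge0$.

For a point of $Z$, write $|D|=\pi r^2$. Recall that $r\le1$ and that $|z|\le2$ on $D$. Let $\nu=w\phi'/|\phi'|$ be the outer unit normal. Equation (6) says that $(V\circ\phi)\,w\phi'>0$. Together with (4), this gives

$$
V=|V|\bar\nu\ne0\quad\text{on }\partial D,\qquad\partial_{\bar z}V=1-\varepsilon\mu\quad\text{in }D. \tag{9}
$$

**Lemma 5.** *At every point of $Z$ with $\varepsilon\ge0$, we have $0\le\mu\le4$ and $\varepsilon\mu<1$. Consequently,*

$$
|V|\le8\ \text{ on }\{|z|\le2\},\qquad|V(z)-V(z')|\le M|z-z'|^{1/2}+|z-z'|\ \text{ on }\mathbb C. \tag{10}
$$

*If $\varepsilon\le\frac14$, then*

$$
\mu\le2\varepsilon r^2,\qquad|V-C_D|\le4\varepsilon r^2\ \text{ on }\{|z|\le2\}. \tag{11}
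$$

*Proof.* By (9) and the divergence theorem, $2(1-\varepsilon\mu)|D|=\oint\partial_\nu u\,|dz|>0$. So $\varepsilon\mu<1$.

Since $u$ is constant on $\partial D$, we have $\int_DV=0$. Also $\int_DC_D=0$, by antisymmetry of the kernel. Thus

$$
\mu\int_D\operatorname{Re}(1+\varepsilon z)\,dA=\int_D\operatorname{Re}C_{D'}\,dA .
$$

The right side is nonnegative, because $D'$ lies to the left of $D$. So $\mu\ge0$.

If $\varepsilon\le\frac14$ and $|z|,|\zeta|\le2$, then $|\varepsilon z|\le\frac12$ and $|2+\varepsilon z+\varepsilon\zeta|\ge1$. Hence $|C_{D'}(z)|\le\varepsilon r^2$, and (11) follows. If $\varepsilon\ge\frac14$, then $\mu<1/\varepsilon\le4$. Finally, (10) follows from (4) and Lemma 2. ∎

**Proposition 6.** *For each $\delta>0$, the set $Z_\delta=Z\cap\{m\ge\delta\}$ is compact.*

*Proof.* Take $\varepsilon\ge0$. All bounds below depend only on $\delta$.

*Step 1: bounds on the shape.* By (6) and (10), $\cos\gamma=\operatorname{Re}W/|W|\ge\pi\delta/4$. So there are $q>1$ and $c>0$ with $\cos q\gamma\ge c$. By the mean value property,

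$$
c\,\langle|e^h|^q\rangle\le\operatorname{Re}\langle e^{qh}\rangle=1 .
$$

The function $\log(\phi/w)$ has mean zero and $\theta$-derivative $i(e^h-1)$. It is therefore bounded in $C^\sigma$, where $\sigma=1-1/q$. In particular, $\phi$ is bounded in $C^\sigma$, $|\phi|\ge c'>0$, and $\operatorname{Re}W\ge2\pi\delta c'$.

By (10), $\gamma=-\arg W$ is bounded in $C^{\sigma/2}$. By Privalov's theorem $h$ is bounded, and hence so is $\phi'=\phi e^h/w$. Using (10) once more, $\gamma$ is bounded in $C^{1/2}$.

The curve $\partial D$ meets the negative real axis and $\operatorname{Re}(1+\varepsilon\phi)>0$, so $\varepsilon<1/c'$.

*Step 2: the patches stay apart.* Suppose $\varepsilon>0$. The function $u$ is symmetric about the line $\operatorname{Re}z=-1/\varepsilon$, so $\operatorname{Re}V=0$ on that line. Let $z$ be a leftmost point of $\partial D$, and let $d$ be its distance from the line. At $z$ we have $\nu=-1$, so $V(z)$ is real by (9). Since $V(z-d)$ is purely imaginary,

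$$
2\pi\delta\le|V(z)|\le|V(z)-V(z-d)|\le Md^{1/2}+d .
$$

So $d$ is bounded below. The quantity $\min\operatorname{Re}(1+\varepsilon\phi)$ equals $\varepsilon d\ge d/4$ if $\varepsilon\ge\frac14$, and it is at least $\frac12$ if $\varepsilon\le\frac14$. It is therefore bounded below in all cases.

*Step 3: passage to the limit.* By Step 1 and Lemma 5, every sequence in $Z_\delta$ has a subsequence converging in $X\times\mathbb R^2$. The limit has $|\gamma|<\pi/2$, and by Step 2 it has $\operatorname{Re}(1+\varepsilon\phi)>0$. So it defines a point of $\mathcal P$, where $W$ is continuous. Hence $\operatorname{Re}W\ge2\pi\delta|\phi|>0$ and $F=0$ at the limit, which therefore lies in $Z_\delta$. ∎

## 5. Small patches are nearly discs

The next proposition assumes no lower bound on $m$ or on $|D|$. The idea is that an integral identity forces the speed at some boundary point to be almost the largest that Lemma 2(a) allows.

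**Proposition 7.** *If $p_j\in Z$ and $0\le\varepsilon_j\to0$, then $p_j\to0$.*

*Proof.* We drop the index $j$. The constants in $O(\cdot)$ are absolute.

*Step 1: a fast boundary point.* Apply Green's formula to $zV^2$. This is justified by applying it on $tD$ and letting $t\uparrow1$. On $\partial D$ we have $dz=i\nu|dz|$, so (9) gives the Rellich identity

$$
\oint_{\partial D}|V|^2z\bar\nu\,|dz|=\frac1i\oint_{\partial D}zV^2\,dz=4(1-\varepsilon\mu)\int_DzV\,dA .
$$

Symmetrizing in $z$ and $\zeta$,

$$
\int_DzC_D\,dA=\frac1\pi\int_D\int_D\frac{z}{z-\zeta}\,dA\,dA=\frac{|D|^2}{2\pi}=\frac{\pi r^4}2 .
$$

By (11), $\int_Dz(V-C_D)\,dA=O(\varepsilon r^4)$. Taking real parts, we get

$$
\oint|V|^2\,(z\cdot\nu)\,|dz|=2\pi r^4\big(1+O(\varepsilon)\big),\qquad\text{while}\qquad\oint(z\cdot\nu)\,|dz|=2\pi r^2 .
$$

Since $D$ is starlike, $z\cdot\nu\ge0$. So some $z_*\in\partial D$ has $|V(z_*)|\ge(1-M\varepsilon)r$.

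By (11), a bound of the same form holds for $|C_D(z_*)|$. Lemma 2(b) and (11) now give a disc $B=\{|z-b|<r\}$ with $z_*\in\partial B$ and

$$
|V-C_B|\le\eta r\quad\text{on }\{|z|\le2\},\qquad\eta=M\varepsilon^{1/4}. \tag{12}
$$

*Step 2: $\partial D$ is close to $\partial B$.* Put $t=|z-b|/r$. Let $\rho(t)=(t^2-1)/2$ for $t\le1$, and $\rho(t)=\log t$ for $t\ge1$. Then

$$
C_B=\overline{(z-b)}\,\min(1,t^{-2})=2\partial_z\big(r^2\rho(t)\big). \tag{13}
$$

By (12), the function $u-r^2\rho(t)$ is $\eta r$-Lipschitz on $\{|z|\le2\}$. For $z\in\partial D$ we have $u(z)=u(z_*)$ and $|z-z_*|\le r(1+t)$. Since $t=1$ at $z_*$ and $\rho(1)=0$, it follows that

$$
|\rho(t)|\le\eta(1+t)\quad\text{on }\partial D .
$$

The values of $t$ on $\partial D$ form an interval containing $1$. Once $3\eta<\log2$, this interval cannot contain $2$. Then $|\rho(t)|\le3\eta$, so $t\to1$ uniformly on $\partial D$.

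*Step 3: identifying the disc.* By (2) and Parseval's identity,

$$
1+|b|^2\le\langle|\phi-b|^2\rangle=r^2(1+o(1)).
$$

Since $r\le1$, we get $r\to1$ and $b\to0$. Hence $|\phi|\to1$ uniformly. By (12) and (13), $W\to1$ uniformly.

Thus $m\to1/(2\pi)$, and $\gamma=-\arg W\to0$ uniformly. Also $\mu\to0$ by (11). By Proposition 6 the sequence eventually lies in a compact set, and its only possible limit point is $0$. ∎

## 6. Regularity

**Lemma 8.** *For every point of $Z$, the map $\phi_\gamma$ is analytic on $\mathbb T$. Along a continuous (respectively analytic) path in $Z$, the map $\phi_\gamma$ varies continuously (respectively analytically) in every $C^k(\mathbb T)$.*

*Proof.* Fix $p_0=(\gamma_0,\mu_0,\varepsilon_0)\in Z$. By Lemma 3, $\gamma_0\in C^{1/2}$. For real $\gamma\in C^{1/4}$, not necessarily odd, put

$$
H(\gamma,\mu,\varepsilon,\tau)=\gamma+K(e^{i\tau}\phi_\gamma,\mu,\varepsilon).
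$$

This map is analytic near $(p_0,0)$, and $L=H_\gamma(p_0,0)$ is the identity plus a compact operator.

Let $P$ be the projection onto the frequencies $|n|\le N$. Take $N$ so large that $P$ is injective on the finite-dimensional space $\ker L$. Then $(L,P):C^{1/4}\to C^{1/4}\times\operatorname{ran}P$ is injective and Fredholm, so it has a bounded left inverse $\Lambda$. Apply the analytic implicit function theorem to

$$
\Lambda\big(H(\gamma,\mu,\varepsilon,\tau),\,P\gamma-v\big)=0,
$$

with $v\in\operatorname{ran}P$ near $P\gamma_0$. It gives an analytic map $\Gamma$ such that every zero of $H$ near $(p_0,0)$ satisfies $\gamma=\Gamma(P\gamma,\mu,\varepsilon,\tau)$.

Now let $p=(\gamma,\mu,\varepsilon)\in Z$ be near $p_0$, and put $\gamma^\tau=\gamma(\cdot+\tau)$. The map $e^{i\tau}\phi_{\gamma^\tau}(w)=\phi_\gamma(e^{i\tau}w)$ parametrizes the same curve as $\phi_\gamma$. Hence $H(\gamma^\tau,\mu,\varepsilon,\tau)=0$. For small $\tau$, the function $\gamma^\tau$ is close to $\gamma_0$ in $C^{1/4}$, because translations are isometries and $\gamma_0\in C^{1/2}$. Therefore

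$$
\phi_\gamma(e^{i\tau}\,\cdot)=e^{i\tau}\phi_{\Gamma(P\gamma^\tau,\mu,\varepsilon,\tau)}=:\Phi(p,\tau).
$$

The finite sum $P\gamma^\tau=\sum_{|n|\le N}\hat\gamma(n)e^{in\tau}e^{in\theta}$ is analytic in $(\gamma,\tau)$. So $\Phi$ is an analytic map from a full neighbourhood of $(p_0,0)$ into $C^0(\mathbb T)$.

Evaluating at each $w\in\mathbb T$ shows that $\phi_\gamma$ is analytic. The identity $\partial_\theta^k\phi_\gamma=\partial_\tau^k\Phi(p,0)$, valid on $Z$ near $p_0$, gives the second assertion. ∎

## 7. Proof of Theorem 1

Let $\mathcal B_j$ be the set of $p\in\mathcal O$ with

$$
\|p\|\le j,\qquad\operatorname{dist}(p,\partial\mathcal O)\ge1/j,\qquad m(p)\ge1/j .
$$

These sets are closed and bounded, and their union is $\mathcal O$. By Proposition 6, each $Z\cap\mathcal B_j$ is compact, and each $Z_\delta$ lies in some $\mathcal B_j$. With Lemma 4, this verifies the hypotheses of Theorem A. Let $p(s)$ be the resulting path.

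By Lemma 4 and Proposition 7, we can choose $\varepsilon_0>0$ such that $\varepsilon(s)=s$ on $[0,2\varepsilon_0]$, the operator $F_x(p(\varepsilon_0))$ is invertible, and

$$
Z\cap\{0\le\varepsilon\le\varepsilon_0\}=p([0,\varepsilon_0]). \tag{14}
$$

Suppose that $\varepsilon(s)$ returns to the value $\varepsilon_0$, for the first time at $s_2>\varepsilon_0$. By (14), $p(s_2)=p(\varepsilon_0)$. By Theorem A(b), the interval $[\varepsilon_0,s_2]$ is a full period of $p$. But $\varepsilon\ge\varepsilon_0$ on this interval, whereas $\varepsilon(0)=0$. This contradiction shows that $\varepsilon(s)>\varepsilon_0$ for all $s>\varepsilon_0$. Together with (14), this proves part 3. In particular, $p(s)$ is an admissible solution for every $s>0$.

It also shows that $p$ is not periodic. By Theorem A(a), $p(s)$ lies outside any given $Z_\delta$ for all large $s$. This is part 2.

Part 4 follows from Lemma 8 and $\partial_\theta\arg\phi>0$.

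Finally, set $\Omega=\mu/(2\pi\varepsilon)$ and $f=(\phi-w)/\varepsilon$. By (7) and Lemma 8, these extend analytically to $s=0$, with values $1/(4\pi)$ and $0$. The circulation of each patch is $|D|/\pi$, which tends to $1$. This proves part 1. Part 5 follows from Theorem A and Lemma 8. ∎

## 8. Counter-rotating pairs

Consider now the vorticity $(\chi_{D_1}-\chi_{D_2})/(\pi\varepsilon^2)$, with logarithmic potential $\psi$. The pair translates with velocity $-iU$ when $\Psi=\psi+U\operatorname{Re}z$ is constant on each $\partial D_j$. Define $m$ and admissibility as before.

**Theorem 9.** *Theorem 1 holds for counter-rotating pairs, with $U$ in place of $\Omega$ and $U(0)=1/(4\pi l)$.*

*Proof.* Put $\mu=2\pi\varepsilon U$. Then (4) becomes $V=C_D-C_{D'}+\mu$, and $\partial_{\bar z}V=1$ in $D$. There are three further changes.

First, the $\sin\theta$ term in (8) changes sign. This does not affect Lemma 4.

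Second, the identity $\int_DV=0$ now says that $\mu$ is the mean of $C_{D'}$ over $D$. So $0\le\mu\le1$ by Lemma 2(a), and $\mu\le\varepsilon r^2$ when $\varepsilon\le\frac14$. Hence (10) and (11) still hold.

Third, Step 2 of Proposition 6 is replaced by the following argument. Suppose that the limit in Step 3 has $\min\operatorname{Re}(1+\varepsilon\phi)=0$. Then $\varepsilon>0$, and $\partial D_1$ is a $C^1$ Jordan curve touching the imaginary axis. The boundaries converge in $C^1$, so the fields $V$ converge uniformly by Lemma 2(a). The limiting $\Psi$ is therefore constant on $\partial D_1$, with $\nabla\Psi\ne0$ there.

This $\Psi$ is odd under reflection in the axis, so it vanishes on the axis and the constant is zero. Near a contact point, the implicit function theorem shows that the zero set of $\Psi$ coincides with the axis. The contact set is thus open and closed in $\partial D_1$. So the Jordan curve $\partial D_1$ lies in a line, which is impossible.

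The rest of the proof is unchanged. ∎
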